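\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainconstruction}{Construction}
\renewcommand{\themainconstruction}{\Alph{mainconstruction}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\tLa}{\widetilde{\Lambda}}
\newcommand{\tG}{\widetilde{G}}
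\newcommand{\tF}{\widetilde{F}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\dil}{\mathrm{dil}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal inversion of the tropical Abel--Prym map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tropical Abel--Prym map of an arbitrary finite harmonic morphism of metric graphs is harmonic, compute its local and global degrees, and give a Kirchhoff formula for the volume of the Prym variety. This extends the theorem of Len and Zakharov that, for a free double cover of a graph of genus $g$, every Prym class has $2^{g-1}$ distinguished representatives. We then find all possible numbers of continuously varying representatives for every double cover, free or dilated. They are the multiples of an explicit power of two. For a free double cover of a graph without cut points, the least number is $1$, $2^{g-2}$ or $2^{g-1}$, and each value occurs in every genus $g\geq 3$.
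\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Jacobian of a metric graph $\Ga$ of genus $g$ is governed by the spanning trees of $\Ga$. Mikhalkin and Zharkov~\cite{MZ} showed that each class in $\Pic^g(\Ga)$ contains a distinguished effective divisor, its break divisor, which varies continuously with the class. An, Baker, Kuperberg and Shokrieh~\cite{ABKS} used this section of the Abel--Jacobi map to cut $\Pic^g(\Ga)$ into parallelotopes, one for each spanning tree. Adding up their volumes proves the weighted form of Kirchhoff's theorem.

Len and Zakharov~\cite{LZ} found the counterpart of this picture for the tropical Prym variety~\cite{JL,LU} of a free double cover $\pi:\tGa\to\Ga$ with involution $\iota$. They computed its volume, and their main theorem says that the Abel--Prym map
\begin{equation}\label{eq:LZ}
\Sym^{g-1}(\tGa)\to\Prym^{[g-1]}(\tGa/\Ga),\qquad D\mapsto D-\iota(D),
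\end{equation}
is harmonic of degree $2^{g-1}$. Here the target is a component of the kernel of the norm map. Thus a Prym class has $2^{g-1}$ distinguished representatives, counted with multiplicity, whereas a class in $\Pic^g(\Ga)$ has one.

In this paper we improve their theorem in two ways. We remove both hypotheses on $\pi$, freeness and degree two. For all double covers, we also find the least possible number of representatives.

Let $\pi:\tGa\to\Ga$ be a finite harmonic morphism of any degree $n$, let $g=g(\Ga)$, and let $h=g(\tGa)-g$ be the dimension of its Prym variety. We assume throughout that $h\geq1$. The \emph{Abel--Prym map} of $\pi$ is
$$
\Psi:\Sym^h(\tGa)\to A=\Pic^h(\tGa)/\pi^*\Jac(\Ga),\qquad D\mapsto[D].
$$
Its target is a torsor over the dual of the Prym variety, and for a free double cover it is the map~\eqref{eq:LZ} (see Section~\ref{sec:prym}). Given a set $\tF$ of $h$ edges of $\tGa$, let $\ell(\tF)$ be the product of their lengths. Put
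\begin{equation}\label{eq:localdegree}
\deg_\Psi(\tF)=\big[\pi_*H_1(\tGa,\ZZ):\pi_*H_1(\tGa\setminus\tF,\ZZ)\big]
\end{equation}
if $\tGa\setminus\tF$ is connected and this index is finite, and $\deg_\Psi(\tF)=0$ otherwise.

\begin{maintheorem}[Theorem~\ref{thm:volume}]\label{A}
For any finite harmonic morphism $\pi$, the volume of the Prym variety with respect to the polarization induced from $\Jac(\tGa)$ satisfies
$$
\Vol^2(\Prym(\tGa/\Ga))=\sum_{\tF}\deg_\Psi(\tF)^2\,\ell(\tF).
$$
\end{maintheorem}

Let $a$ be the index of $\pi_*H_1(\tGa,\ZZ)$ in $H_1(\Ga,\ZZ)$, and let $b$ be the order of the torsion subgroup of $H_1(\tGa,\ZZ)/\pi^*H_1(\Ga,\ZZ)$.

\begin{maintheorem}[Theorem~\ref{thm:harmonic}]\label{B}
For any finite harmonic morphism $\pi$ of degree $n$, the Abel--Prym map is harmonic with local degrees~\eqref{eq:localdegree}, and its global degree is
$$
\delta=\frac{n^g}{ab}.
$$
\end{maintheorem}

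For a free double cover we get $\delta=2^{g-1}$. For a dilated double cover we get $\delta=2^{g-g_\dil}$, where $g_\dil$ is the first Betti number of the dilation subgraph. This provides the extension to unramified double covers anticipated in the introduction of~\cite{LZ}.

We next ask how many representatives are needed. An \emph{$m$-valued section} of $\Psi$ is a continuous map $\sigma$ from $A$ to the $m$-th symmetric power of the space $\Sym^h(\tGa)$, such that the $m$ points of $\sigma(x)$ lie in $\Psi^{-1}(x)$ for every $x$. Theorem~\ref{B} yields a $\delta$-valued section $\sigma_\Psi$. The exact analogue of break divisors would be a one-valued section. Our principal result determines all possible $m$ for double covers. Call a simple closed curve in the target of a free double cover \emph{odd} if its preimage is connected, and \emph{even} otherwise.

\begin{maintheorem}[Theorems~\ref{thm:twoconnected} and~\ref{thm:main}]\label{C}
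Let $\pi:\tGa\to\Ga$ be a double cover, free or dilated. Then $\Psi$ has an $m$-valued section if and only if $m$ is divisible by
$$
\mu(\pi)=2^{\,g-g_\dil-\sum_B\kappa(B)}.
$$
The sum runs over the blocks of the graph obtained from $\Ga$ by deleting the dilated edges, and the integers $\kappa(B)$ are given in Definition~\ref{def:kappa}. If $\pi$ is free and $\Ga$ has no cut points, there are three cases.
\begin{enumerate}
\item If some point lies on all odd curves, then $\mu(\pi)=1$.
\item If there is no such point and the even curves do not span $H_1(\Ga,\RR)$, then $\mu(\pi)=2^{g-2}$. There are exactly two $2^{g-2}$-valued sections, and their sum is $\sigma_\Psi$.
\item Otherwise $\mu(\pi)=2^{g-1}$, and every multivalued section is a multiple of $\sigma_\Psi$.
\end{enumerate}
\end{maintheorem}

In particular, $\mu(\pi)$ does not depend on the edge lengths. All three cases occur in every genus $g\geq3$ (Example~\ref{ex:three}). Corollary~\ref{cor:single} lists the free double covers that have a one-valued section.

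The proofs rest on the observation that harmonicity is a linear condition, which says that a certain alternating function on edges belongs to $\bigwedge^hH_1(\tGa,\RR)$. Theorem~\ref{B} follows quickly, with no case analysis. Most of the paper is devoted to Theorem~\ref{C}, for which we study this linear system by a Fourier transform over the sheets of the cover.

\subsection{Related work}
The volume formula of~\cite{LZ} was extended to dilated double covers by Ghosh and Zakharov~\cite{GZ}, and volumes for free cyclic triple covers were considered by Mohajer~\cite{Mo}. We obtain Theorem~\ref{A} from the Cauchy--Binet formula, as is done for Jacobians in~\cite[Remark 5.7]{ABKS}. R\"ohrle and Zakharov introduced the continuous Prym variety of a double cover and computed the class of the Abel--Prym curve in it~\cite{RZ1}. They also studied the matroid that we use in Section~\ref{sec:double}~\cite{RZ2}, which goes back to Zaslavsky~\cite{Za}. Capobianco and Len~\cite{CL} studied the Abel--Prym map on $\tGa$ itself.

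The harmonicity in Theorem~\ref{B} is an instance of the principle that the pushforward of a tropical cycle is balanced~\cite{AR}, and the computation of $\delta$ parallels the classical theory of complementary abelian subvarieties~\cite[Chapter 12]{BL}. The three small graphs in Lemma~\ref{lem:small} are familiar in the theory of signed graphs, see~\cite{Ge,Sl}. The condition in case (2) of Theorem~\ref{C} is closely related to the orientations of discrepancy one studied by Gerards~\cite{Ge}. We prove what we need about signed graphs directly.

\subsection{Covers of higher degree}
For $n\geq3$ we do not determine the least number of representatives in general. We show that $\delta$ is optimal for suitable free covers of every degree $n\geq 2g$ (Example~\ref{ex:cyclic}). We also show that the possible values of $m$ need not be the multiples of a single number (Example~\ref{ex:theta}), so Theorem~\ref{C} does not extend in the same form.

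\begin{question}
For which $m$ does the Abel--Prym map of a given free cover of degree $n\geq3$ have an $m$-valued section?
\end{question}

\section{Preliminaries}

In this section we fix our notation for graphs, Prym varieties and symmetric products.

\subsection{Graphs}\label{sec:graphs}
We write $S+e$ and $S-e$ for adding and removing an element of a set. For a graph $N$, the graph $N\setminus S$ is obtained by deleting a set $S$ of edges and keeping all vertices, and $N-v$ is obtained by deleting the vertex $v$ and its edges. A \emph{circle} is a connected $2$-regular subgraph, while a \emph{cycle} is a $1$-chain with zero boundary. An \emph{ear} of a subgraph $H$ is a path with distinct ends in $H$ and with no edge or interior vertex in $H$. A path \emph{joining} two subgraphs meets them only at its ends. A \emph{block} is a maximal $2$-connected subgraph or a bridge.

We use the following standard properties of a $2$-connected graph~\cite[Chapter 3]{Di}. Any two edges lie on a circle. Every edge outside a given circle lies on an ear of that circle. Two disjoint circles are joined by two disjoint paths. The graph is obtained from any $2$-connected subgraph by adding ears one at a time.

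Let $E$ be the edge set of an oriented graph. We view $1$-chains as functions on $E$, and elements of $\bigwedge^k\RR^E$ as alternating functions on $k$-tuples of edges. An alternating tensor that lies in a subspace $V\subset\RR^E$ in its last slot does so in every slot. Hence
\begin{equation}\label{eq:wedge}
\omega\in{\textstyle\bigwedge^k}V\quad\Longleftrightarrow\quad\sum_{e}\omega(R,e)\,e\in V\text{ for every $(k-1)$-tuple }R.
\end{equation}

\subsection{Harmonic morphisms and Prym varieties}\label{sec:prym}
Metric graphs are compact and connected. A \emph{finite harmonic morphism} $\pi:\tGa\to\Ga$ is given by a map of models $p:\tG\to G$ and positive integers $d(\te)$ with $\ell(p(\te))=d(\te)\ell(\te)$. One requires that, for each vertex $v$ of $\tG$, the sum of $d(\te)$ over the edges at $v$ above an edge $e$ at $p(v)$ is independent of $e$. The \emph{degree} is $n=\sum_{p(\te)=e}d(\te)$, and $\pi$ is \emph{free} if it is a local isometry. We impose no Riemann--Hurwitz condition. We choose $G$ without loops or parallel edges, and we orient $G$ and $\tG$ compatibly.

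Give $1$-chains the inner product $(x,y)=\sum_e x(e)y(e)\ell(e)$. The maps $\pi_*\te=p(\te)$ and $\pi^*e=\sum_{p(\te)=e}d(\te)\te$ are adjoint, take cycles to cycles, and satisfy $\pi_*\pi^*=n$. Put
$$
\La=H_1(\Ga,\ZZ),\qquad\tLa=H_1(\tGa,\ZZ),\qquad K=\Ker(\pi_*:\tLa\to\La).
$$
Then $K$ has rank $h$, and $\tLa_\RR=K_\RR\oplus\pi^*\La_\RR$ is an orthogonal decomposition. Let $\pr$ be the projection to $K_\RR$, and fix a basis $k_1,\ldots,k_h$ of $K$.

The tropical Abel--Jacobi theorem~\cite{MZ} identifies $\Pic^0(\tGa)$ with $\Jac(\tGa)=\tLa_\RR/\tLa$, by sending the boundary of a path to the orthogonal projection of that path to $\tLa_\RR$. The norm and the pullback of divisor classes are induced by $\pi_*$ and $\pi^*$. The \emph{Prym variety} is the identity component of the kernel of the norm:
$$
\Prym(\tGa/\Ga)=K_\RR/K,\qquad\Vol^2(\Prym(\tGa/\Ga))=\det(k_i,k_j).
$$
The space $A=\Pic^h(\tGa)/\pi^*\Jac(\Ga)$ is a torsor over the dual torus $K_\RR/\pr(\tLa)$. The functions $y_j=(k_j,\cdot)$ are integral affine local coordinates on it.

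If $n=2$, then $1-\iota=2\pr$ on $\tLa_\RR$. This identifies $K_\RR/\pr(\tLa)$ with $K_\RR/(1-\iota)\tLa$, the real torus underlying the continuous Prym variety of~\cite{RZ1}. If $\pi$ is also free, then $(1-\iota)\tLa=K$ by~\cite[Construction B]{LZ}. In that case $1-\iota$ identifies $A$ with $\Prym^{[g-1]}(\tGa/\Ga)$, and $\Psi$ with the map~\eqref{eq:LZ}.

\subsection{Cells and weightings}
The top-dimensional cells $C(\tF)$ of $\Sym^h(\tGa)$ are indexed by multisets $\tF$ of $h$ edges, and consist of the divisors with one point on each member of $\tF$. Moving a point along an edge $e$ at unit speed changes $y_j$ at the rate $k_j(e)$. So $\Psi$ is affine on each cell, with determinant
$$
\omega_0(e_1,\ldots,e_h)=\det(k_j(e_i)),\qquad\omega_0=k_1\wedge\cdots\wedge k_h.
$$
A cell is \emph{contracted} if this determinant vanishes, as it does when an edge is repeated.

Let $\tR$ be a set of $h-1$ edges of $\tG$ and $v$ a vertex. Consider the divisors consisting of $v$ and one interior point of each edge of $\tR$. We call this set a \emph{wall} if $\Psi$ has rank $h-1$ on it. Near a point of a wall, $\Sym^h(\tGa)$ is the product of the wall and the star of $v$. The part corresponding to an edge $e$ at $v$ lies in $C(\tR+e)$. Unless this cell is contracted, it is mapped to one of the two sides of the image of the wall.

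\begin{definition}
A \emph{weighting} is a function $w$ from the top-dimensional cells to $\ZZ_{\geq0}$ that vanishes on the contracted cells. It is \emph{harmonic} if, at every wall, the adjacent cells mapping to the two sides have the same total weight.
\end{definition}

The map $\Psi$ is harmonic with degree function $w$, in the sense of~\cite[Definition 2.12]{LZ}, exactly when $w$ is a harmonic weighting that is positive on all non-contracted cells. The extra codimension one cells that arise there by subdividing top-dimensional cells impose no condition.

\section{Kirchhoff's theorem for the Prym variety of a harmonic morphism}

In this section we identify the determinant of $\Psi$ on each cell and deduce the volume formula.

\begin{theorem}\label{thm:volume}
For every set $\tF$ of $h$ edges of $\tG$ we have $|\omega_0(\tF)|=\deg_\Psi(\tF)$. Moreover,
$$
\Vol^2(\Prym(\tGa/\Ga))=\sum_{\tF}\deg_\Psi(\tF)^2\,\ell(\tF).
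$$
\end{theorem}

\begin{proof}
The number $|\omega_0(\tF)|$ is the order of the cokernel of the restriction map $K\to\ZZ^{\tF}$ when this cokernel is finite, and is zero otherwise. If $\tG\setminus\tF$ is disconnected, then $\tF$ contains a cut. The coefficients of a cycle along the cut satisfy a linear relation, so the cokernel is infinite. If $\tG\setminus\tF$ is connected, then $\tLa\to\ZZ^{\tF}$ is surjective with kernel $H=H_1(\tG\setminus\tF,\ZZ)$. The cokernel is then
$$
\tLa/(K+H)\simeq\pi_*\tLa/\pi_*H.
$$
This proves the first claim. The second is the Cauchy--Binet formula for the matrix with entries $(k_i,k_j)=\sum_ek_i(e)\ell(e)k_j(e)$.
\end{proof}

\section{Harmonicity and sections of the Abel--Prym map}

In this section we prove the following theorem, and show that multivalued sections are the same as harmonic weightings.

\begin{theorem}\label{thm:harmonic}
The weighting $\deg_\Psi$ is harmonic, and $\Psi$ has global degree $\delta=n^g/ab$ with respect to it.
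\end{theorem}

To a weighting $w$ we attach the alternating function $\omega_w=\sgn(\omega_0)\,w$.

\begin{lemma}\label{lem:cycle}
A weighting $w$ is harmonic if and only if $\sum_e\omega_w(\tR,e)\,e$ is a cycle for every $(h-1)$-tuple $\tR$. Equivalently, $\omega_w\in\bigwedge^h\tLa_\RR$.
\end{lemma}

\begin{proof}
If the vectors $(k_j(e))_j$ for $e\in\tR$ are dependent, the chain is zero and $\tR$ defines no wall. Otherwise $\tR$ defines a wall at each vertex $v$. The side to which $C(\tR+e)$ is mapped is the sign of $\omega_0(\tR,e)$ if $e$ starts at $v$, and the opposite sign if $e$ ends at $v$. So the difference of the total weights on the two sides is, up to sign, the coefficient of $v$ in the boundary of the chain. The last statement is~\eqref{eq:wedge}.
\end{proof}

Call $y\in A$ \emph{generic} if all its preimages are interior points of non-contracted cells. The other points lie in finitely many polytopes of dimension less than $h$, so generic points are dense.

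\begin{proposition}\label{prop:sections}
Let $w$ be a nonzero harmonic weighting. The total weight $\deg w$ of a generic fiber is constant, and the weighted generic fibers extend uniquely to a $(\deg w)$-valued section of $\Psi$. Every multivalued section arises in this way from a unique harmonic weighting.
\end{proposition}

\begin{proof}
Let $X_0$ be the union of the closed non-contracted cells. Each of them is the image of a box on which $\Psi$ lifts to an injective affine map. Hence $X_0$ is compact and $\Psi|_{X_0}$ has finite fibers. Let $\Sigma\subset A$ be the image of the faces of codimension at least two of these boxes.

Fix $x\in A$, and let $D_1,\ldots,D_s$ be its preimages in $X_0$. Choose small disjoint open neighborhoods $U_i$ of the $D_i$, and then a ball $V$ around $x$ with $X_0\cap\Psi^{-1}(V)\subset\bigcup U_i$. For generic $y\in V$, let $m_i(y)$ be the total weight of $\Psi^{-1}(y)\cap U_i$. Every preimage in $X_0$ of a point $y_0\in V\setminus\Sigma$ is interior to a cell or lies on a wall. By harmonicity, $m_i$ is constant on the generic points near $y_0$. Since $V\setminus\Sigma$ is connected, $m_i$ is constant.

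Put $\sigma(x)=\sum m_i[D_i]$, which does not depend on the choices. For $x'\in V$, the mass of $\sigma(x')$ in $U_i$ equals $m_i$, as one sees by taking a generic point close to $x'$. Thus the total mass of $\sigma$ is locally constant, hence constant. Since the $U_i$ can be arbitrarily small, $\sigma$ is continuous. Uniqueness follows from density.

Conversely, let $\sigma$ be a multivalued section, and let $w(D)$ be the multiplicity of $D$ in $\sigma(\Psi(D))$. If $U$ is a small neighborhood of $D$, then by continuity $\sigma(y)$ has mass $w(D)$ in $U$ for all $y$ near $\Psi(D)$. When $D$ is interior to a non-contracted cell, $\Psi$ is injective on $U$. So $w$ is constant on the interior of each such cell, and defines a weighting. When $D$ lies on a wall, taking generic $y$ on either side shows that both total weights equal $w(D)$. Hence the weighting is harmonic. It gives back $\sigma$ on generic points, and so everywhere.
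\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
For $w=\deg_\Psi$ we have $\omega_w=\omega_0$ by Theorem~\ref{thm:volume}, so $w$ is harmonic by Lemma~\ref{lem:cycle}.

Let $J=\tLa\cap\pi^*\La_\RR$, the kernel of $\pr$ on $\tLa$. Then
$$
[\pr(\tLa):K]=[\tLa:K+J]=[\pi_*\tLa:\pi_*J].
$$
The map $\pi_*$ is injective on $J$, and $[J:\pi^*\La]=b$. In the chain $n\La\subset\pi_*J\subset\pi_*\tLa\subset\La$, the first and last indices are therefore $b$ and $a$. Hence $[\pr(\tLa):K]=n^g/ab=\delta$.

In the coordinates $y_j$, the lattice $K$ has covolume $\det(k_i,k_j)$, so $A$ has measure $\det(k_i,k_j)/\delta$. Let $w$ be any harmonic weighting. Integrating the total weight of the fibers over $A$ and using Theorem~\ref{thm:volume}, we find
\begin{equation}\label{eq:degree}
\deg w=\delta\cdot\frac{\sum_{\tF}w(\tF)\deg_\Psi(\tF)\ell(\tF)}{\sum_{\tF}\deg_\Psi(\tF)^2\ell(\tF)}.
\end{equation}
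For $w=\deg_\Psi$ this equals $\delta$.
\end{proof}

We write $\sigma_\Psi$ for the section corresponding to $\deg_\Psi$.

\begin{remark}
To obtain a map to a translate of $\Prym(\tGa/\Ga)$ itself, compose $\Psi$ with $n-\pi^*\Nm$. This is a covering of $A$ onto that translate, with $[K:n\pr(\tLa)]=n^h/\delta$ sheets. The harmonic weightings are unchanged, and their degrees are multiplied by $n^h/\delta$.
\end{remark}

We end the section with a criterion for $\delta$ to be optimal, valid in any degree.

\begin{proposition}\label{prop:circles}
If $K_\RR$ is spanned by classes of circles of $\tG$, then every multivalued section of $\Psi$ is a multiple of $\sigma_\Psi$.
\end{proposition}

\begin{proof}
Let $w$ be a harmonic weighting, and let $Z\in K$ be the class of a circle. Choose an edge $e$ of $Z$ and a spanning tree $T$ containing its other edges. The edges outside $T$ give coordinates on $\tLa_\RR$, in which $Z$ is the basis vector of $e$ up to sign. If $\tF$ avoids $T$ and $e$, then $Z$ vanishes on $\tF$, so $C(\tF)$ is contracted. Hence every monomial of $\omega_w$ involves $e$, and $Z\wedge\omega_w=0$. Since such $Z$ span $K_\RR$, the element $\omega_w$ is a real multiple of $\omega_0$. The multiple is an integer, because $K$ is saturated in $\ZZ^{E(\tG)}$ and so the values of $\omega_0$ are coprime.
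\end{proof}

\begin{example}\label{ex:cyclic}
Let $\Ga$ be a bouquet of $g\geq2$ loops, let $n\geq2g$, and let $\pi$ be the free cyclic cover with monodromy $i\in\ZZ/n\ZZ$ along the $i$-th loop. The lattice $K$ is the image of the commutator subgroup of $\pi_1(\Ga)$, so it is generated by the lifts of the commutators of pairs of loops. Such a lift visits four distinct sheets $s$, $s+i$, $s+i+j$, $s+j$, so it is a circle. Here $a=n$ and $b=1$. Thus an $m$-valued section exists exactly when $n^{g-1}$ divides $m$.
\end{example}

\begin{example}\label{ex:theta}
Let $\tGa$ have edges $e_1,e_2$ from $u$ to $v$ and $e_3$ from $v$ to $u$, of lengths $2,4,1$. The slopes $3,-2,1$ define a harmonic morphism of degree $5$ to $\RR/7\ZZ$. The lattice $K$ is generated by $e_1+e_2+2e_3$, and $\delta=5$. The harmonic weightings are $(w_1,w_2,w_1+w_2)$, of degree $2w_1+3w_2$ by~\eqref{eq:degree}. So an $m$-valued section exists exactly when $m\geq2$.
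\end{example}

\section{Harmonic weightings for double covers}\label{sec:double}

From now on $n=2$. In this section we rewrite harmonicity as a condition on the target graph.

\subsection{The non-contracted cells}
A vertex or edge of $G$ is \emph{dilated} if it has a single preimage. These form the dilation subgraph $G_\dil$, whose first Betti number is $g_\dil$. If $\pi$ is free, then $a=2$. Otherwise every closed walk based at a dilated vertex lifts to a closed walk, so $a=1$. For $x\in\La_\RR$, the chain $\pi^*x$ is integral exactly when $x$ takes values in $\ZZ$ on undilated edges and in $\frac12\ZZ$ on dilated ones. Reducing $2x$ modulo $2$ identifies $J/\pi^*\La$ with $H_1(G_\dil,\ZZ/2\ZZ)$. Hence $b=2^{g_\dil}$, and
\begin{equation}\label{eq:adelta}
a\delta=2^{g-g_\dil}.
\end{equation}

Let $G'$ be the graph obtained from $G$ by deleting the dilated edges. Label the two lifts of each edge $e$ of $G'$ as $e^+$ and $e^-$. A circle without dilated vertices is \emph{odd} if its preimage is connected, and \emph{even} otherwise. Parity is additive on $\ZZ/2\ZZ$-cycles that avoid the dilated vertices. In particular:
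\begin{equation}\label{eq:ear}
\text{an ear of an odd circle forms, with one of the two arcs, a circle that is not odd.}
\end{equation}
An \emph{anchor} is an odd circle or a dilated vertex. A subgraph is \emph{balanced} if it contains no anchor, that is, if the cover is trivial over it. No component of $G'$ is balanced.

For a subgraph $N\subset G'$ and a function $z$ on $E(N)$, let $\partial^-z$ be the boundary of $\sum z(e)(e^+-e^-)$. This is an antisymmetric $0$-chain, so it has one coordinate for each undilated vertex. Let $K(N)$ be the space of real $z$ with $\partial^-z=0$. Thus $K(G')=K_\RR$. A set $S\subset E(N)$ is \emph{independent in $N$} if $K(N)\to\RR^S$ is surjective, and a \emph{basis of $N$} if this map is bijective. When $N$ is not mentioned, we mean $N=G'$.

For $\ep\in\{\pm1\}^F$ and $S\subset F$, write $F^\ep=\{e^{\ep_e}:e\in F\}$ and $\ep_S=\prod_{e\in S}\ep_e$. The non-contracted cells are exactly the $C(F^\ep)$ with $F$ a basis. The following description is essentially contained in~\cite{Za,LZ,GZ}.

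\begin{lemma}\label{lem:bases}
A set $F$ is a basis if and only if each component of $G'\setminus F$ is either a tree with exactly one dilated vertex, or has no dilated vertex and a unique circle, which is odd. If $r(F)$ is the number of circles in $G'\setminus F$, then $\deg_\Psi(F^\ep)=2^{r(F)}/a$.
\end{lemma}

\begin{proof}
For a connected graph $N$, the cokernel of $\partial^-$ over $\ZZ$ is generated by the classes of $x-\iota(x)$, where $x$ is a vertex of $p^{-1}(N)$. The relations say that adjacent vertices give the same class. So the cokernel is $\ZZ$ if $N$ is balanced, zero if $N$ has a dilated vertex, and $\ZZ/2\ZZ$ otherwise. For $G'$ it has order $a$.

The cokernel of $K\to\ZZ^F$ is $\partial^-\ZZ^{E(G')}/\partial^-\ZZ^{E(G')\setminus F}$. Thus $F$ is independent exactly when $G'\setminus F$ has no balanced component. It is a basis when, in addition, $G'\setminus F$ has as many edges as undilated vertices. A connected unbalanced graph has at least as many edges as undilated vertices, with equality exactly in the two listed cases. The order of the cokernel is then $2^{r(F)}/a$.
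\end{proof}

For a free double cover, the principal polarization is half the induced one and each basis has $2^{g-1}$ lifts. So Theorems~\ref{thm:volume} and~\ref{thm:harmonic} specialize to Theorems 3.4 and 5.1 of~\cite{LZ}.

\subsection{The Fourier transform of a weighting}

\begin{definition}
Let $N\subset G'$ be a subgraph. A function $t:E(N)\to\RR$ is a \emph{multiplier} of $N$ if $\sum t(e)z(e)\,e$ is a cycle for every $z\in K(N)$. A real function $c$ on the subsets of $E(N)$ is \emph{admissible} if it vanishes on dependent sets, and if $e\mapsto c(S+e)$ is a multiplier of $N\setminus S$ for every independent set $S$.
\end{definition}

Exchanging $e^+$ and $e^-$ changes the signs of $z(e)$, of $t(e)$, and of $c(S)$ for $S\ni e$, so we may relabel lifts freely. The conditions on sets of different sizes do not interact, and there is no condition on $c(\emptyset)$.

\begin{proposition}\label{prop:fourier}
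A weighting $w$ is harmonic if and only if there is an admissible function $c$ on $G'$ such that
\begin{equation}\label{eq:fourier}
w(F^\ep)=\frac{2^{r(F)}}{a}\sum_{S\subset F}c(S)\,\ep_S
\end{equation}
for all bases $F$ and all $\ep$. In this case $\deg w=\delta\,c(\emptyset)$.
\end{proposition}

\begin{proof}
For each basis $F$ there is a unique expansion~\eqref{eq:fourier}, with coefficients $c_F(S)$ that may depend on $F$. Let $R$ be an ordered independent set of size $h-1$, and put $z_R(e)=\omega_0(R^+,e^+)$. Then $z_R$ spans $K(G'\setminus R)$, and $z_R(e)\neq0$ exactly when $R+e$ is a basis. We have $\omega_0(R^\ep,e^\pm)=\pm\ep_Rz_R(e)$. So the chain of Lemma~\ref{lem:cycle} for $\tR=R^\ep$ is
$$
\ep_R\sum_{S\subset R}\ep_S\sum_{z_R(e)\neq0}z_R(e)\Big(c_{R+e}(S)\,(e^+-e^-)+c_{R+e}(S+e)\,(e^++e^-)\Big).
$$
For tuples $\tR$ not of this form the chain is zero.

The characters $\ep_S$ are linearly independent, and a chain is a cycle exactly when its symmetric and antisymmetric parts are. Hence $w$ is harmonic if and only if, for all $S\subset R$:
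\begin{enumerate}
\item[(i)] $c_{R+e}(S)$ is the same for all $e$ with $z_R(e)\neq0$;
\item[(ii)] $\sum c_{R+e}(S+e)z_R(e)\,e$ is a cycle.
\end{enumerate}
Any two bases containing $S$ are connected by single exchanges through bases containing $S$. So (i) says that $c_F(S)=c(S)$ does not depend on $F$. For a basis $F\supset S$, the vectors $z_{F-f}$ with $f\in F\setminus S$ span $K(G'\setminus S)$. So (ii) then says that $c$, extended by zero, is admissible. The formula for $\deg w$ follows by averaging~\eqref{eq:fourier} over $\ep$ in~\eqref{eq:degree}.
\end{proof}

\subsection{Multipliers}
We extend a multiplier $t$ to lifts by $t(e^\pm)=\pm t(e)$.

\begin{lemma}\label{lem:multiplier}
Let $t$ be a multiplier of $N$.
\begin{enumerate}
\item The function $|t|$ is constant on every circle that is not odd, and $t$ is constant on each of the two lifts of an even circle.
\item Let $Z_1,Z_2$ be anchors that are disjoint and joined by a path $Q$, or that meet in a single vertex $Q$. Then $t$ vanishes on $Q$, and $|t|$ is constant on each $Z_i$.
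\item If $Z_1,Z_2$ are disjoint anchors joined by a path $Q$, then $t$ vanishes on every block of $N$ that contains an edge of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a circle $C$ lifts to a circle $\gamma$. The element $z=\gamma-\iota\gamma$ of $K(N)$ is supported on $C$, so $tz$ is a multiple of the class of $C$. This says that $t$ is constant on $\gamma$.

(2) Lift the closed walk that runs along $Q$, around $Z_2$, back along $Q$, and around $Z_1$, changing sheets at each anchor. If $\gamma$ is the lift, then $z=\gamma-\iota\gamma$ takes the values $\pm2$ on $Q$ and $\pm1$ on the edges of the $Z_i$. The cycle $tz$ is supported on $Z_1\cup Q\cup Z_2$, so it is a combination of those $Z_i$ that are circles.

(3) Let $e$ be an edge of $Q$ in the block $B$, so that $t(e)=0$. Let $f$ be another edge of $B$, and $C$ a circle through $e$ and $f$. If $C$ is not odd, or if $C$ shares at most one vertex with some $Z_i$, then $|t|$ is constant on $C$ by (1) or (2), and $t(f)=0$.

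Otherwise both $Z_i$ are odd circles contained in $B$. Join them by two disjoint paths, on which $t$ vanishes by (2). Together with either arc of $Z_1$, these paths form an ear of $Z_2$. By~\eqref{eq:ear} and (1), $t$ vanishes on $Z_1$. Every other edge of $B$ lies on an ear of $Z_1$, so the same argument shows that $t$ vanishes on it.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $c$ be admissible on $N$, let $c(S)\neq0$, and let $f\in S$. There is a circle $C\subset N$ with $E(C)\cap S=\{f\}$ such that $c(S-f+f')\neq0$ for all edges $f'$ of $C$.
\end{lemma}

\begin{proof}
Since $S$ is independent, some $z\in K(N)$ vanishes on $S-f$ but not on $f$. The chain $\sum c(S-f+e)z(e)\,e$ is a cycle whose support contains $f$. Its support therefore contains a circle through $f$.
\end{proof}

\section{Free double covers of 2-connected graphs}

A vertex $v$ of a graph $N$ is \emph{balancing} if $N-v$ is balanced. In this section we find all harmonic weightings for free double covers of $2$-connected graphs that have no such vertex.

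\begin{theorem}\label{thm:twoconnected}
Let $\pi$ be a free double cover, and assume that $G$ is $2$-connected and has no balancing vertex.
\begin{enumerate}
\item If the even circles span $H_1(G,\RR)$, then every harmonic weighting is an integer multiple of $\deg_\Psi$.
\item Otherwise there are two harmonic weightings $w_+\neq w_-$ of degree $2^{g-2}$ with $w_++w_-=\deg_\Psi$. Every harmonic weighting is a nonnegative integer combination of them.
\end{enumerate}
\end{theorem}

The proof has two parts. We first show that an admissible function vanishes on all sets of intermediate size, and then we describe its values on bases. Throughout the section, $N\subset G'$ is a $2$-connected subgraph with no dilated vertex and no balancing vertex. In particular, $N$ is unbalanced and $\dim K(N)=g(N)-1$.

\subsection{Two lemmas on odd circles}
Call an ear $R$ of a tree $T\subset N$ \emph{odd} if the unique circle of $T\cup R$ is odd. A circle that meets $T$ in at least two vertices consists of edges of $T$ and ears of $T$. Modulo $2$, it is the sum of the circles defined by these ears. Therefore
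\begin{equation}\label{eq:oddear}
\text{an odd circle meeting a tree $T$ in at least two vertices contains an odd ear of $T$.}
\end{equation}

\begin{lemma}\label{lem:evenconnected}
Let $X\subset E(N)$, and suppose that every even circle has either all or none of its edges in $X$. Then $X=\emptyset$ or $X=E(N)$.
\end{lemma}

\begin{proof}
Otherwise some circle $Z$ has edges both in and outside $X$, and $Z$ is odd. Let $v$ be a vertex at which edges of $Z$ of the two kinds meet, and let $Z'$ be an odd circle avoiding $v$.

Suppose that $Z'$ meets $Z$ in at least two vertices. By~\eqref{eq:oddear}, it contains an odd ear of the path $Z-v$. This ear and the arc of $Z$ through $v$ form an even circle containing both edges of $Z$ at $v$, a contradiction.

Otherwise $Z$ and $Z'$ are joined by disjoint paths $Q_1,Q_2$, where $Q_1$ has at least one edge and $Q_2$ is the common vertex if there is one. Together with either arc of $Z$, these paths form an ear of $Z'$. By~\eqref{eq:ear}, each arc lies on an even circle containing $Q_1$. So all edges of $Z$ are of the same kind, again a contradiction.
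\end{proof}

A \emph{doubled triangle} is a union of three odd circles, any two of which meet in exactly one vertex, the three common vertices being distinct. It has genus four and no balancing vertex.

\begin{lemma}\label{lem:small}
The graph $N$ contains a doubled triangle, or a $2$-connected subgraph of genus three with no balancing vertex.
\end{lemma}

\begin{proof}
In a subdivided $K_4$, the four triangles sum to zero modulo $2$ and have no common vertex. If three of them are odd, then so is the fourth, and there is no balancing vertex. So it is enough to find such a $K_4$.

Choose distinct odd circles $Z_1,Z_2$ whose intersection $Q$ is empty or a path (possibly a single vertex), with as few vertices as possible. Such pairs exist: $N$ is not a circle, so we can add an ear to an odd circle. If $Q$ is empty, then joining $Z_1$ and $Z_2$ by two disjoint paths gives the required subgraph of genus three. Two cases remain.

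\emph{The path $Q$ has distinct ends $u,v$.} By minimality, any two odd circles share at least two vertices. Write $Z_i=Q\cup P_i$, where $P_i$ is a path from $u$ to $v$, and let $T$ be the tree $(Z_1\cup Z_2)-u$. By~\eqref{eq:oddear}, an odd circle avoiding $u$ contains an odd ear $R$ of $T$. Let $Z$ be the circle of $T\cup R$. If no end of $R$ is interior to $P_2$, then $Z\cap Z_2$ is empty or a subpath of $Q-u$, contrary to minimality. The same holds for $P_1$. So $R$ joins interior vertices of $P_1$ and $P_2$, and $Z_1\cup Z_2\cup R$ is a subdivided $K_4$ with odd triangles $Z_1,Z_2,Z$.

\emph{The path $Q$ is a single vertex $v$.} By minimality, any two odd circles meet. Put $P_i=Z_i-v$. An odd circle $Z$ avoiding $v$ meets both paths $P_i$, so it contains a path $R$ joining them. By~\eqref{eq:oddear}, it also contains an odd ear $R'$ of the tree $T=P_1\cup R\cup P_2$, and the ends of $R'$ lie on $P_1\cup P_2$. The odd circle $Z_3\subset T\cup R'$ meets both $Z_i$, so $R'$ also joins $P_1$ to $P_2$. Let $x,x'\in P_1$ and $y,y'\in P_2$ be the ends of $R$ and $R'$.

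If $x=x'$ and $y=y'$, then $Z_1\cup Z_2\cup Z_3$ is a doubled triangle. Otherwise we may assume $x\neq x'$. The circle $Z_2$ consists of the subpath of $P_2$ from $y$ to $y'$ and two arcs $L_1,L_2$ from $v$ to its ends. Each graph $Z_1\cup Z_3\cup L_i$ is a subdivided $K_4$ with odd triangles $Z_1$ and $Z_3$. The triangles of these two graphs that avoid $x'$ sum to $Z_2$ modulo $2$, so one of them is odd.
\end{proof}

\subsection{Admissible functions}

\begin{proposition}\label{prop:rigid}
If $c$ is admissible on $N$, then $c(S)=0$ whenever $0<|S|<g(N)-1$.
\end{proposition}

\begin{proof}
For $k\geq1$, let $X_k$ be the union of all $k$-element sets $S$ with $c(S)\neq0$.

\emph{Step 1: $X_k$ is empty or equal to $E(N)$.} Let $C$ be an even circle with an edge in $X_k$. Choose a $k$-element set $S$ with $c(S)\neq0$ for which $|S\cap E(C)|$ is positive and minimal, and let $f\in S\cap E(C)$. If $|S\cap E(C)|\geq2$, then the circle of Lemma~\ref{lem:exchange} differs from $C$. It then has an edge $f'$ outside $C$, and $S-f+f'$ contradicts minimality. Hence $C$ avoids $S-f$. By Lemma~\ref{lem:multiplier}(1), $c(S-f+e)\neq0$ for all edges $e$ of $C$, so $E(C)\subset X_k$. Now apply Lemma~\ref{lem:evenconnected}.

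\emph{Step 2: $X_1$ is empty.} The function $t(e)=c(\{e\})$ is a multiplier of $N$. By Lemmas~\ref{lem:multiplier}(1) and~\ref{lem:evenconnected}, $|t|$ is constant. Suppose that it is nonzero. After scaling and relabeling lifts, we may assume that $t=1$.

Let $N^+\subset\tG$ be the subgraph formed by the edges $e^+$ and their ends. Every even circle has a lift in $N^+$, by Lemma~\ref{lem:multiplier}(1). Applying Lemma~\ref{lem:evenconnected} to the image of a component of $N^+$, we see that $N^+$ is connected. For $z\in K(N)$, both $\sum z(e)(e^+-e^-)$ and $\sum z(e)(e^++e^-)$ are cycles, hence so is $\sum z(e)e^+$. Thus $g(N^+)\geq g(N)-1$.

Since $N^+$ and $N$ have the same number of edges, $N^+$ has at most one vertex more than $N$. So there is a vertex $v$ such that all other vertices of $N$ have a unique lift in $N^+$. Then the cover is trivial over $N-v$, a contradiction.

\emph{Step 3: $X_2$ is empty if $N$ is a doubled triangle.} The preimage of $N$ is a subdivided octahedron with vertices $\pm1,\pm2,\pm3$, on which $\iota$ acts by negation. Write $[i,j]$ for the path between adjacent vertices $i$ and $j$. Each face is a lift of an even circle. Extend $c$ to a symmetric function on pairs of lifts by $c(e^\ep,f^\eta)=\ep\eta\,c(\{e,f\})$.

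Let $\te$ be an edge of $[i,j]$, and let $\pm l$ be the remaining pair of vertices. The faces $\{i,-j,l\}$ and $\{i,-j,-l\}$ share a path and avoid $\te$ and $\iota\te$. By Lemma~\ref{lem:multiplier}(1), the function $c(\te,\cdot)$ is constant on their union $W$. Now $W$ contains the three paths at $i$ other than $[i,j]$. By symmetry, $c$ takes a single value $\phi(i)$ on all pairs of edges lying on two different paths at $i$.

The union $W$ also contains $[-j,l]$, whose conjugate $[j,-l]$ is a path at $j$ other than $[i,j]$. Hence $\phi(i)=-\phi(j)$. Going around a face gives $\phi=0$, so $c(\te,\cdot)$ vanishes on $W$. The image of $W$ consists of the five paths of $N$ that do not contain $p(\te)$. Two edges on the same path are dependent, so $X_2=\emptyset$.

\emph{Step 4: induction.} Steps 2 and 3 prove the proposition for the subgraphs given by Lemma~\ref{lem:small}. The graph $N$ is built from one of them by adding ears, and no intermediate graph has a balancing vertex. We may therefore assume that $N=N_1\cup R$, where $R$ is an ear and the proposition holds for $N_1$.

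Let $e$ be an edge of $R$. Then $K(N\setminus\{e\})=K(N_1)$, and this has codimension one in $K(N)$. So a set $S+e$ with $e\notin S$ is independent in $N$ exactly when $S$ is an independent subset of $E(N_1)$. The function $S\mapsto c(S+e)$ is admissible on $N_1$. If $2\leq k<g(N)-1$, then $0<k-1<g(N_1)-1$, so $e\notin X_k$. By Step 1, $X_k$ is empty. The case $k=1$ is Step 2.
\end{proof}

For the values on bases we use a linear algebra statement, which we need again in the next section.

\begin{lemma}\label{lem:plucker}
Let $B$ be an oriented graph, let $U\subset\RR^{E(B)}$ have dimension $k\geq1$, and let $u$ span $\bigwedge^kU$. Let $c$ be a function on $k$-element sets of edges that vanishes wherever $u$ does. Then $cu\in\bigwedge^kH_1(B,\RR)$ if and only if $\sum c(R+e)z(e)\,e$ is a cycle whenever $|R|=k-1$ and $z\in U$ vanishes on $R$.
\end{lemma}

\begin{proof}
If $u(R,\cdot)$ is nonzero, it spans the space of such $z$. If it is zero, then so is $c(R+\cdot)$. Now apply~\eqref{eq:wedge}.
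\end{proof}

\begin{proposition}\label{prop:top}
Consider the admissible functions on $N$ that are supported on bases. If the even circles span $H_1(N,\RR)$, the only such function is zero. Otherwise they are the multiples of a function $s$ with $s(F)=\pm1$ on the bases $F$ for which $N\setminus F$ is connected, and $s(F)=0$ on the other bases.
\end{proposition}

\begin{proof}
Let $k=g(N)-1$, and let $u$ be the wedge product of a basis of the lattice of integer points of $K(N)$. By Lemma~\ref{lem:plucker}, the functions $c$ in question correspond to the elements $\nu=cu$ of $\bigwedge^kH_1(N,\RR)$ that vanish on non-bases.

Every $\nu\in\bigwedge^kH_1(N,\RR)$ is the contraction of a fixed generator of $\bigwedge^{k+1}H_1(N,\ZZ)$ with a unique $\alpha\in H^1(N,\RR)$. If $N\setminus F$ is disconnected, then $\nu(F)=0$. Otherwise $N\setminus F$ has a unique circle $Z_F$. Using the fundamental cycles of a spanning tree of $N\setminus F$, we get $\nu(F)=\pm\alpha(Z_F)$. By Lemma~\ref{lem:bases}, applied to the cover of $N$, such an $F$ is a basis exactly when $Z_F$ is odd, and then $u(F)=\pm1$. Every circle occurs as some $Z_F$. So the condition on $\alpha$ is that it vanishes on all even circles.

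It remains to show that $|\alpha|$ is then constant on odd circles, since this also implies that the space of such $\alpha$ has dimension at most one. If $R$ is an ear of an odd circle $Z$, then $Z\cup R$ contains one other odd circle $Z_R$ and one even circle. Hence $|\alpha(Z_R)|=|\alpha(Z)|$.

Let $Z'$ be another odd circle. After one such replacement, we may assume that $Z$ and $Z'$ share an edge. If $Z\neq Z'$, then $Z'$ contains an ear $R$ of $Z$. The arc of $Z$ that is discarded in passing to $Z_R$ forms an even circle with $R$, so it is not contained in $Z'$. Thus $Z_R$ has fewer edges outside $Z'$ than $Z$ does, and it still shares an edge with $Z'$. Repeating this, we reach $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoconnected}]
Let $w$ be a harmonic weighting, and put $\lambda=c(\emptyset)$ in~\eqref{eq:fourier}. We apply Propositions~\ref{prop:rigid} and~\ref{prop:top} to $N=G$. Note that some basis has $r(F)=1$.

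In case (1) we get $w=\lambda\deg_\Psi$, and $\lambda$ is an integer. In case (2), the harmonic weightings are the functions
$$
w(F^\ep)=\begin{cases}\lambda+\beta\,s(F)\,\ep_F,& r(F)=1,\\ 2^{r(F)-1}\lambda,& r(F)\geq2,\end{cases}\qquad\lambda,\beta\in\RR,
$$
that take values in $\ZZ_{\geq0}$. This happens exactly when $\lambda+\beta$ and $\lambda-\beta$ are nonnegative integers. Take $w_\pm$ to be given by $\lambda=\frac12$ and $\beta=\pm\frac12$. Both have degree $\delta/2=2^{g-2}$.
\end{proof}

\section{The least number of representatives}

In this section we treat an arbitrary double cover. Let $B$ be a block of $G'$ and $v$ a vertex of $B$. The \emph{branch} of $B$ at $v$ is the component of $G'\setminus E(B)$ containing $v$. Branches at different vertices are disjoint. We call $v$ a \emph{terminal} of $B$ if its branch is unbalanced. In particular, every dilated vertex of $B$ is a terminal.

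\begin{definition}\label{def:kappa}
We assign to each block $B$ of $G'$ a type and an integer $\kappa(B)$ as follows.
\begin{center}
\begin{tabular}{c|c|l|c}
type & terminals & condition & $\kappa(B)$\\ \hline
0a & none & $B$ has a balancing vertex & $g(B)$\\
0b & none & not 0a, and even circles do not span $H_1(B,\RR)$ & $2$\\
0c & none & not 0a, and even circles span $H_1(B,\RR)$ & $1$\\
1a & one, $v$ & $B-v$ is balanced & $g(B)$\\
1b & one, $v$ & $B-v$ is unbalanced & $1$\\
2 & at least two & & $0$
\end{tabular}
\end{center}
We put $\kappa=\sum_B\kappa(B)$.
\end{definition}

\begin{theorem}\label{thm:main}
The Abel--Prym map of a double cover $\pi$ has an $m$-valued section if and only if $m$ is divisible by $\mu(\pi)=2^{g-g_\dil-\kappa}$.
\end{theorem}

By Propositions~\ref{prop:sections} and~\ref{prop:fourier} and Equation~\eqref{eq:adelta}, we have two things to prove. There is a harmonic weighting with $c(\emptyset)=a2^{-\kappa}$, and every harmonic weighting has $c(\emptyset)\in a2^{-\kappa}\ZZ$.

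\subsection{Construction of a section}

\begin{mainconstruction}\label{con:A}
Let $B$ be a block, and let $U_B$ be the space of functions $z$ on $E(B)$ for which $\partial^-z$ vanishes away from the terminals. Every $z\in K(G')$ restricts to an element of $U_B$. Indeed, each of the two lifts of a balanced branch is attached to the rest of $p^{-1}(G')$ at a single vertex, so a cycle has no net flow into it.

For a basis $F$, write $F_B=F\cap E(B)$, and let $r_B$ be the number of circles in $B\setminus F_B$. These circles are disjoint, so $r_B$ is the first Betti number of $B\setminus F_B$. We have
\begin{equation}\label{eq:count}
|F_B|\leq\dim U_B,\qquad|F_B|+r_B\geq g(B),
\end{equation}
with equality on the right exactly when $B\setminus F_B$ is connected.

We define a function $c_B$ on the subsets of $E(B)$, with $c_B(\emptyset)=1$, having two properties.
\begin{enumerate}
\item[(P1)] If $z\in U_B$ vanishes on $S$, then $\sum c_B(S+e)z(e)\,e$ is a cycle.
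\item[(P2)] For every basis $F$ and every $\ep$, the number $\rho_B=\sum_{S\subset F_B}c_B(S)\ep_S$ is a nonnegative integer, and $2^{\kappa(B)}$ divides $2^{r_B}\rho_B$.
\end{enumerate}

\emph{Types 0a and 1a.} Let $v$ be a balancing vertex in type 0a, and the terminal in type 1a. Choose a lift of $B-v$, and let $e^+$ be the lift of $e$ that lies in it or is attached to it. Put $c_B(S)=1$ for all $S$. For $z\in U_B$, the boundary of $\sum z(e)\,e$ vanishes away from $v$, hence also at $v$. This gives (P1). The number $\rho_B=\prod_{e\in F_B}(1+\ep_e)$ is $0$ or $2^{|F_B|}$, so (P2) follows from~\eqref{eq:count}.

\emph{Type 1b.} Let $S$ be the complement of a spanning tree of $B$. Any function on $S$ extends uniquely to an element of $U_B$, by solving from the leaves towards the terminal, and this preserves integrality. So $\dim U_B=g(B)$, and the wedge product $u$ of a basis of the integer points of $U_B$ has $u(S)=\pm1$. A generator $\nu$ of $\bigwedge^{g(B)}H_1(B,\ZZ)$ takes the values $\pm1$ on such sets $S$ and vanishes elsewhere. Put $c_B(S)=\nu(S)/u(S)$ on complements of spanning trees, and $c_B=0$ on all other nonempty sets.

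Lemma~\ref{lem:plucker} gives (P1). By~\eqref{eq:count} we have $\rho_B\in\{0,1,2\}$. If $r_B=0$, then $B\setminus F_B$ is a spanning tree and $\rho_B\neq1$. This gives (P2).

\emph{Type 0b.} Here $U_B=K(B)$ has dimension $g(B)-1$. On nonempty sets, let $c_B$ be the function $s$ of Proposition~\ref{prop:top}, which satisfies (P1). By~\eqref{eq:count} we have $r_B\geq1$ and $\rho_B\in\{0,1,2\}$. If $r_B=1$, then $B\setminus F_B$ is connected with an odd circle, so $\rho_B\neq1$. This gives (P2).

\emph{Types 0c and 2.} Let $c_B$ vanish on all nonempty sets, so that $\rho_B=1$. In type 0c we have $r_B\geq1$ as above, so both properties hold.
\end{mainconstruction}

\begin{proposition}\label{prop:upper}
There is a harmonic weighting with $c(\emptyset)=a2^{-\kappa}$.
\end{proposition}

\begin{proof}
Put $c(S)=a2^{-\kappa}\prod_Bc_B(S\cap E(B))$ for independent $S$, and $c(S)=0$ otherwise. Let $S$ be independent and $z\in K(G'\setminus S)$. The set $S+e$ is independent whenever $z(e)\neq0$. So the part of $\sum c(S+e)z(e)\,e$ lying in a block $B$ is a constant multiple of a chain as in (P1). Hence $c$ is admissible. The function~\eqref{eq:fourier} equals $\prod_B2^{r_B-\kappa(B)}\rho_B$, which is a nonnegative integer by (P2).
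\end{proof}

\subsection{The divisibility}
For the converse, we choose a single basis $F$ on which most terms of~\eqref{eq:fourier} vanish.

\begin{proposition}\label{prop:lower}
Every harmonic weighting $w$ has $c(\emptyset)\in a2^{-\kappa}\ZZ$.
\end{proposition}

\begin{proof}
We distinguish two cases.

\medskip\noindent\textbf{Some block $B_0$ has no terminals.} Then $\pi$ is free, since otherwise every component of $G'$ contains a dilated vertex. All other blocks are balanced and of type 1a, so $\kappa=\kappa(B_0)+g-g(B_0)$. If $B_0$ has type 0a, the claim only says that $\deg w$ is an integer.

Otherwise, choose a basis $F$ with $G\setminus F$ connected. Put $F_0=F\cap E(B_0)$ and $F_1=F\setminus F_0$. Then $|F_0|=g(B_0)-1$ and $|F_1|=g-g(B_0)$. Restriction maps $K(G)$ onto $K(B_0)$, so $c$ restricts to an admissible function on $B_0$. Sum~\eqref{eq:fourier} over the lifts of $F_1$ and apply Proposition~\ref{prop:rigid}. We find that both numbers
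$$
2^{|F_1|}\big(c(\emptyset)\pm c(F_0)\big)
$$
are integers. In type 0c we have $c(F_0)=0$ by Proposition~\ref{prop:top}. In type 0b we add the two numbers. In both cases $2^{\kappa-1}c(\emptyset)$ is an integer, as required.

\medskip\noindent\textbf{Every block has a terminal.} Form a family $\calZ$ of anchors consisting of:
\begin{itemize}
\item all dilated vertices;
\item one odd circle in $B-v$ for each block $B$ of type 1b with terminal $v$;
\item for each undilated vertex $v$ that is the terminal of some unbalanced block of type 1a, one odd circle in one such block. This circle passes through $v$.
\end{itemize}
A common vertex of two unbalanced blocks is a terminal of both. So the members of $\calZ$ are pairwise disjoint.

We claim that if $B$ has type 1b or 2, then the branch $L$ at any terminal of $B$ contains a member of $\calZ$. This is clear if $L$ has a dilated vertex. Otherwise, let $B'$ be an unbalanced block in $L$ that is farthest from $B$ in the tree of blocks. Its branches pointing away from $B$ are balanced, so it has exactly one terminal $v'$. If $B'$ has type 1b, we are done. If it has type 1a, then a member of $\calZ$ lies in a block of type 1a through $v'$. That block is not $B$, so it lies in $L$. This proves the claim.

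Every component of $G'$ contains a member of $\calZ$. This is clear if $\pi$ is dilated. If $\pi$ is free, an unbalanced block farthest from any fixed block has exactly one terminal, so $\calZ$ is nonempty.

Starting from the union of $\calZ$, add edges one at a time, each reaching a new vertex, until all vertices are reached. By Lemma~\ref{lem:bases}, the result is $G'\setminus F$ for a basis $F$, and its circles are those of $\calZ$. Let $F_1$ be the set of edges of $F$ lying in blocks of type 1a.

Let $B$ have type 1a, with terminal $v$. A member of $\calZ$ in the same component as $B$ lies in the branch at $v$ or passes through $v$. So every vertex of $B$ is connected to $v$ in $G'\setminus F$, and therefore in $B\setminus F_B$. By~\eqref{eq:count} we have $|F_B|+r_B=g(B)$. Also $r_B=1$ in type 1b and $r_B=0$ in type 2. Hence
\begin{equation}\label{eq:kappa}
|F_1|+r(F)=\kappa.
\end{equation}

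We now show that $c(S)=0$ if $S\subset F$ meets a block $B$ of type 1b or 2. Suppose that $c(S)\neq0$, and put $N=G'\setminus S$. By Lemma~\ref{lem:exchange}, the ends of each edge of $S$ are connected in $N$. So $N$ has the same components as $G'$, and $B\cap N$ is connected. By the claim, $\calZ$ has two members lying in different branches of $B$, or lying in $B-v$ and in the branch at $v$. They are joined by a path $Q$ in $N$, and $Q$ contains an edge $e$ of $B$.

Let $B_1$ be the block of $B\cap N$ containing $e$. We find an edge $f\in S\cap E(B)$ that lies on an ear of $B_1$ in $N+f$. If $B_1$ contains all vertices of $B$, then any $f\in S\cap E(B)$ will do. Otherwise $B_1$ contains a cut vertex $x$ of $B\cap N$. Since $B-x$ is connected, some $f\in S\cap E(B)$ joins the component of $(B\cap N)-x$ containing $B_1-x$ to another component. This edge extends to a path from $B_1-x$ to $x$, which is the required ear.

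Thus $e$ and $f$ lie in the same block of $N+f$. Lemma~\ref{lem:multiplier}(3), applied to the multiplier $c(S-f+\cdot)$ of $N+f$, gives $c(S)=0$. This is a contradiction.

So only subsets of $F_1$ contribute to~\eqref{eq:fourier} for our basis $F$. Summing over the lifts of $F_1$ and using~\eqref{eq:kappa}, we conclude that $2^\kappa c(\emptyset)/a$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A harmonic weighting has degree $\delta c(\emptyset)$, and $\delta a2^{-\kappa}=\mu(\pi)$ by~\eqref{eq:adelta}. By Proposition~\ref{prop:lower}, every degree is a multiple of $\mu(\pi)$. By Proposition~\ref{prop:upper} and scaling, every positive multiple occurs. Proposition~\ref{prop:sections} translates this into the statement about sections.
\end{proof}

If $\pi$ is free and $\Ga$ has no cut points, then $G$ is a single block without terminals. Theorems~\ref{thm:main} and~\ref{thm:twoconnected} then give the three cases of Theorem~\ref{C}.

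\begin{corollary}\label{cor:single}
The Abel--Prym map of a free double cover has a continuous one-valued section if and only if every block $B$ of positive genus has a vertex $v$ such that $B-v$ is balanced and no other vertex of $B$ is a terminal.
\end{corollary}

\begin{proof}
We have $g=\sum g(B)$. A block of type 1b has genus at least two, and a block of type 0b or 0c has genus at least three by Lemma~\ref{lem:small}. So $\kappa(B)\leq g(B)$, with equality exactly for bridges and for blocks of types 0a and 1a.
\end{proof}

\begin{example}\label{ex:three}
Let $g\geq3$. If $\Ga$ consists of two vertices joined by $g+1$ edges, then either vertex is balancing, so $\mu(\pi)=1$ for every free double cover.

Next, draw the prism over a $(g-1)$-gon in an annulus, with both polygons going around the hole, and restrict the connected double cover of the annulus. The two polygons are disjoint odd circles, so there is no balancing vertex. The winding number is a nonzero class that vanishes on all even circles. Hence $\mu(\pi)=2^{g-2}$.

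Finally, let $\pi$ be a free double cover of any $2$-connected graph of genus $g$ containing a subdivided $K_4$ with four odd triangles. Orient these so that $T_1+\cdots+T_4=0$. The circles $T_i+T_j$ are even, and $2T_1=(T_1+T_2)+(T_1+T_3)-(T_2+T_3)$. So a class vanishing on even circles vanishes on $T_1$, and it is zero by the proof of Proposition~\ref{prop:top}. Hence $\mu(\pi)=2^{g-1}$.
\end{example}

\begin{example}
Let $\Ga$ be a chain of $g\geq2$ odd circles connected by disjoint bridges. The two outer circles have type 1a and all other blocks have type 2, so $\mu(\pi)=2^{g-2}$. For $g=3$ this is the cover of~\cite[Example 5.5]{LZ}, where each class is given four representatives. Two of them can be chosen continuously, but a single one cannot.
\end{example}

\end{document}
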